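\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\hpg}[3]{{}_{2}\mathrm{F}_{1}\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\right|#3\right)}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Transformations of hyperbolic hypergeometric functions\\ from five plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vid\=unas classified the algebraic transformations of Gauss hypergeometric
functions with local exponent differences $1/k,1/\ell,1/m$, where
$k,\ell,m$ are positive integers and $1/k+1/\ell+1/m<1$. His proof lists 22
candidate branching patterns and decides them by computer algebra. We give a
short proof by hand that needs no list of candidates. A weighted count of
points reduces the problem to $(k,\ell)=(2,3)$. There the dessin of the
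covering is one of five classical graphs, with a loop on a stem attached
inside each face of degree $m$. The classification is read off from this
description, and seven polynomial identities supply the formulas.
\end{abstract}

\section{Introduction}

Two Gauss hypergeometric functions are related by an {\em algebraic
transformation} if
\begin{equation}\label{transf}
\hpg{A',\,B'}{C'}{x}=\theta(x)\;\hpg{A,\,B}{C}{\varphi(x)},
\end{equation}
with $\varphi$ a non-constant rational function and $\theta$ a {\em radical
function}, that is, a product of powers of rational functions. Gauss'
quadratic transformation, with $\varphi(x)=4x(1-x)$ and $\theta=1$, is the
best known example. The classical transformations have degree at most 6 and
are collected in \cite{goursat}.

We label hypergeometric equations by their local exponent differences. Put
\[
A=\frac{1-e_0-e_1-e_\infty}{2},\qquad B=A+e_\infty,\qquad C=1-e_0,
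\]
and let $E(e_0,e_1,e_\infty)$ be the equation
\[
z(1-z)\,y''+\big(C-(A+B+1)z\big)\,y'-AB\,y=0.
\]
Its exponents at the points of $\Delta=\{0,1,\infty\}$ are $\{0,e_0\}$,
$\{0,e_1\}$ and $\{A,B\}$. We write $F(e_0,e_1,e_\infty\,|\,z)$ for its
solution ${}_2\mathrm{F}_1(A,B;C;z)$. The equation and its solutions are
{\em hyperbolic} if, up to sign and order, the differences are
$1/k,1/\ell,1/m$ for positive integers with $1/k+1/\ell+1/m<1$. Signs can be
changed by a radical factor, and the order by a fractional-linear change of
$z$. So we fix
\[
H=E(1/\ell,\,1/k,\,1/m),\qquad k\le\ell\le m,
\]
and note that $A>0$ for this equation.

As $y$ runs through the solutions of $H$, the functions
$\theta(x)\,y(\varphi(x))$ run through the solutions of a Fuchsian equation,
the {\em pull-back} of $H$. Let $S$ be a point where $\varphi$ has branching
order $a$. The exponent difference of the pull-back at $S$ is $a/\ell$,
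$a/k$ or $a/m$ if $\varphi(S)$ is $0$, $1$ or $\infty$ respectively, and it
is $a$ otherwise. Call $S$ {\em regular} if this difference is $1$, and {\em
exceptional} if it is not.

\begin{lemma}\label{necessary}
Suppose that $Y=\theta(x)\,y(\varphi(x))$ satisfies a hypergeometric
equation for one non-zero solution $y$ of $H$. Then that equation is the
pull-back of $H$, and $\varphi$ has at most three exceptional points.
\end{lemma}
\proof If the two equations differ, subtracting their monic forms shows that
$Y'/Y$ is rational. Then $du/u$ is a rational differential, where
$u=y(\varphi(x))$. Its residue at a point $S$ of branching order $a$ is $a$
times an exponent of $H$ at $\varphi(S)$. This is at least $aA$ at a pole of
$\varphi$, and at least $0$ elsewhere. So the sum of the residues is
positive, which is impossible. Hence the equations coincide. Exceptional
points are singular for the pull-back, so there are at most three. \qed

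The purpose of this paper is a simple proof of the following result.

\begin{theorem}\label{main}
Up to fractional-linear changes of the variable, the rational functions of
degree $d\ge2$ that transform a non-zero solution of $H$, with a radical
factor, into a solution of a hypergeometric equation are exactly those in
Table~$\ref{list}$. Every row has one covering, except that row $16$ has two,
which are complex conjugate. The functions $\psi$ in the table are given by
$(\ref{ids})$, and the resulting hypergeometric identities by
$(\ref{formula})$.
\end{theorem}

\begin{table}[t]
\begin{center}
\begin{tabular}{|r|c|c|r|l|}
\hline
 & $(k,\ell,m)$ & Differences above & $d$ & Covering\\ \hline\hline
1 & $(2,\ell,m)$ & $(1/\ell,\,1/\ell,\,2/m)$ & 2 & $1-t^2$\\
2 & $(2,\ell,m)$ & $(2/\ell,\,1/m,\,1/m)$ & 2 & $1/(1-t^2)$\\
3 & $(3,3,m)$ & $(1/m,\,1/m,\,1/m)$ & 3 & $t^3/(t^3-1)$\\
4 & $(2,4,m)$ & $(1/m,\,1/m,\,2/m)$ & 4 & $1/(1-(1-t^2)^2)$\\
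5 & $(2,3,m)$ & $(1/2,\,1/m,\,2/m)$ & 3 & $\psi_3(t)$\\
6 & $(2,3,m)$ & $(1/3,\,1/m,\,3/m)$ & 4 & $\psi_4(t)$\\
7 & $(2,3,m)$ & $(1/m,\,1/m,\,4/m)$ & 6 & $\psi_3(3-t^2)$\\
8 & $(2,3,m)$ & $(2/m,\,2/m,\,2/m)$ & 6 & $\psi_3((3-t^2)/(1+t^2))$\\ \hline
9 & $(2,4,5)$ & $(1/4,\,1/4,\,1/5)$ & 6 & $\psi_6(t)$\\
10 & $(2,3,7)$ & $(1/3,\,1/3,\,1/7)$ & 8 & $\psi_8(t)$\\
11 & $(2,3,7)$ & $(1/2,\,1/7,\,1/7)$ & 9 & $\psi_9(t)$\\
12 & $(2,3,8)$ & $(1/3,\,1/8,\,1/8)$ & 10 & $\psi_{10}(t)$\\
13 & $(2,3,9)$ & $(1/9,\,1/9,\,1/9)$ & 12 & $\psi_4(t^3)$\\
14 & $(2,3,7)$ & $(1/3,\,1/7,\,2/7)$ & 10 & $\psi^*_{10}(t)$\\
15 & $(2,3,8)$ & $(1/4,\,1/8,\,1/8)$ & 12 & $\psi_3(3-(t^2+2)^2)$\\
16 & $(2,3,7)$ & $(1/7,\,1/7,\,2/7)$ & 18 & $\psi_9(\alpha/(1-t^2))$\\
17 & $(2,3,7)$ & $(1/7,\,1/7,\,1/7)$ & 24 & $\psi_8((\gamma t^3-\bar\gamma)/(t^3-1))$\\ \hline
\end{tabular}
\end{center}
\caption{The classical (1--8) and non-classical (9--17) transformations.
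Here $4\alpha^2+13\alpha+32=0$ and $\gamma^2+13\gamma+49=0$.}
\label{list}
\end{table}

This is the main result of Vid\=unas \cite{vidunas}, with one correction.
Uniqueness is asserted there for every row; the second covering of degree 18
is recorded by van Hoeij and Vid\=unas \cite[Section 1]{hoeij}. When the
three differences above are unit fractions, a row expresses an inclusion of
triangle groups, and these inclusions were classified by Singerman
\cite{singerman}. Pascali and Petronio \cite{pascali} decide candidate
coverings of that kind with dessins d'enfants, and Girondo and Mu\~noz
\cite{girondo} have recently decided them by computing hyperbolic distances.
That setting leaves out rows 14 and 16. A method for refuting branching
patterns by means of differential equations is given in \cite{filipuk}.

All these arguments first list numerical candidates and then decide them.
Our point is that the dessins can be generated directly from the classical
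ones (Lemma~\ref{cores}). Completeness and uniqueness then come from one
short argument, and no polynomial system has to be solved. The tools are not
new. Counting points above $\Delta$ is the first step in \cite{vidunas}, and
goes back to Hodgkinson (see the history in \cite{girondo}). Kitaev
\cite{kitaev} found row 10 from its dessin. Removing a loop with its stem is
a familiar move in the enumeration of trivalent maps.

Section~\ref{dessins} shows that there are no other coverings than those
claimed. Section~\ref{belyi} verifies the coverings in the table, and
Section~\ref{identities} derives the hypergeometric identities.

\section{Possible dessins}\label{dessins}

Let $\varphi$ have degree $d\ge2$ and at most three exceptional points. Put
$\lambda=1-1/k-1/\ell$, so that $m\lambda>1$. To a point of branching order
$a$ above $0$, $1$ or $\infty$ we give the {\em weight} $a/\ell$, $a/k$ or
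$a\lambda$ respectively. Let $n$ be the number of regular poles, that is,
poles of order $m$.

\begin{lemma}\label{count}
The function $\varphi$ branches only above $\Delta$. Above $\Delta$ there
are $d-1$ regular points and three exceptional points, and the weights of
the latter satisfy
\begin{equation}\label{weights}
n\,(m\lambda-1)+w_1+w_2+w_3=1.
\end{equation}
\end{lemma}
\proof By Hurwitz' formula there are at least $d+2$ points above $\Delta$,
with equality only if $\varphi$ branches nowhere else. At most
$d/k+d/\ell+d/m<d$ of them are regular, and at most three are exceptional.
This proves everything except (\ref{weights}). The total weight above
$\Delta$ is $d\,(1/\ell+1/k+\lambda)=d$. Of the $d-1$ regular points, $n$
have weight $m\lambda$ and the others have weight $1$. \qed

We use the following standard facts \cite[Chapters 1, 2]{lando}. The {\em
dessin} $\varphi^{-1}([0,1])$ is a connected graph on the oriented sphere,
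with black vertices above $0$ and white vertices above $1$. The valency of a
vertex is its branching order. Each face contains one pole, and the order of
that pole is the {\em degree} of the face, defined as its number of corners
at black vertices. If two dessins are related by a homeomorphism of the
sphere that preserves orientation and colours, then the two functions differ
by a fractional-linear change of the variable.

A face is called regular or exceptional according to its pole. When $k=2$ we
erase the white vertices of valency 2. Since $d\geq 2$, a face of degree 1
is then the inside of a loop.

\begin{lemma}\label{easy}
Either $(k,\ell)=(2,3)$ and $d\ge3$, or $\varphi$ belongs to one of the rows
$1$--$4$, $9$. Each of these rows has at most one dessin.
\end{lemma}
\proof If $d<\ell$, the $d-1$ regular points above $\Delta$ all lie above
$1$. So $k(d-1)\le d$ and $d=k=2$. The second branching point is a pole or a
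zero, which gives rows 1 and 2.

Now let $d\ge\ell$ and $(k,\ell)\ne(2,3)$. Then $\lambda\ge1/\ell$, with
equality only for $(k,\ell)=(3,3)$ and $(2,4)$.

If $n=0$, all poles are exceptional, and (\ref{weights}) gives
$1\ge d\lambda\ge\ell\lambda\ge1$. Hence $(k,\ell)$ is $(3,3)$ or $(2,4)$,
$d=\ell$, and all vertices are regular. The dessin consists of two vertices
joined by three edges (row 3), or of one vertex with two loops (row 4).

If $n\ge1$, then $0<n(m\lambda-1)\le1-3/\ell$, because every weight is at
least $1/\ell$. So $\ell\ge4$. For $\ell\ge5$ we would have
$m\lambda-1\ge\ell/2-2>1-3/\ell$, and for $\ell=4$, $k\ge3$ we would have
$m\lambda-1\ge2/3$. Therefore $(k,\ell)=(2,4)$ and $n(m-4)\le1$. Thus $m=5$,
$n=1$, and $w_1=w_2=w_3=1/4$. The exceptional points are then simple zeros
or simple poles. In particular $d$ is even, so there are one or three simple
poles. With three, $d=8$ and two vertices of valency 4 would carry three
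loops, so the graph would be disconnected. With one, $d=6$ and a single
vertex of valency 4 carries two leaves and an empty loop (row 9). \qed

For the rest of this section $(k,\ell)=(2,3)$ and $d\ge3$. With $c_j=6w_j$,
formula (\ref{weights}) reads
\begin{equation}\label{six}
n\,(m-6)+c_1+c_2+c_3=6,\qquad m\ge7.
\end{equation}
Here $c_j$ is $a$ for a face of degree $a$, it is $2a$ for a black vertex of
valency $a$, and it is $3a$ for a white one. Clearly $c_j\le4$. A black
vertex of valency 2 would force $n=0$ and $d=2$. A white leaf together with
a second leaf would force $n=0$ and $d=1$. So all valencies are 1 or 3, and
a white leaf can only occur alone. The exceptional vertices are the leaves,
and hence
\[
\#\,\mbox{leaves}+\#\,\mbox{faces}=n+3.
\]

Call a connected plane graph of this kind a {\em core} if its leaves and
faces number three in all. By Euler's formula, a core with $j$ leaves has
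$2-j$ trivalent vertices. So there are five cores, shown in
Figure~\ref{fig}: a segment, a loop with a white or a black tail, a
dumbbell, and a theta.

\begin{figure}[t]
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(330,112)
\put(5,85){\circle*{4}}\put(35,85){\circle*{4}}\put(5,85){\line(1,0){30}}
\put(18,94){\small 2}
\put(75,85){\circle{20}}\put(85,85){\circle*{4}}\put(85,85){\line(1,0){18}}
\put(105,85){\circle{4}}\put(73,82){\small 1}\put(93,94){\small 2}
\put(140,85){\circle{20}}\put(150,85){\circle*{4}}\put(150,85){\line(1,0){20}}
\put(170,85){\circle*{4}}\put(138,82){\small 1}\put(158,94){\small 3}
\put(205,85){\circle{20}}\put(245,85){\circle{20}}\put(215,85){\circle*{4}}
\put(235,85){\circle*{4}}\put(215,85){\line(1,0){20}}
\put(203,82){\small 1}\put(243,82){\small 1}\put(223,94){\small 4}
\put(298,85){\circle{32}}\put(282,85){\circle*{4}}\put(314,85){\circle*{4}}
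\put(282,85){\line(1,0){32}}
\put(296,90){\small 2}\put(296,74){\small 2}\put(319,94){\small 2}
\put(55,15){\line(1,0){75}}\put(90,23){\small $a$}\put(90,3){\small $b$}
\put(147,20){\vector(1,0){26}}
\put(190,15){\line(1,0){85}}\put(220,15){\circle*{4}}\put(220,15){\line(0,1){12}}
\put(220,27){\circle*{4}}\put(220,37){\circle{20}}\put(218,35){\small 1}
\put(242,23){\small $a+4$}\put(242,3){\small $b+1$}
\end{picture}
\end{center}
\caption{The five cores, and the attachment of a lollipop. The labels are
degrees of faces.}
\label{fig}
\end{figure}

To {\em attach a lollipop} to an edge, put a new black vertex on the edge
and draw from it a stem that ends in an empty loop. The face containing the
stem is {\em in front of} the lollipop, and its degree grows by 4. The face
on the other side of the edge is {\em behind} it, and its degree grows by 1.
If the edge is a bridge, these are the same face, and its degree grows by 5.

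\begin{lemma}\label{cores}
The dessin is obtained by attaching $n$ lollipops to edges of a core, one
inside each regular face. If $n\ge1$, the exceptional faces have degree at
most $3$. If $n\ge2$, then $m=7$.
\end{lemma}
\proof We may assume $n\ge1$. By (\ref{six}),
\[
0\le(c_1-1)+(c_2-1)+(c_3-1)=3-n(m-6)\le3-n.
\]
This gives the last two statements. It also shows that at least $n$ of the
$c_j$ equal $1$, so we can choose $n$ faces of degree 1.

Take one of them. The third edge at the vertex of its loop leads to another
vertex $v$. If $v$ were a leaf or carried a loop, the graph would already be
a core. So $v$ has two further, distinct edges. Delete the loop and its
stem, and fuse these two edges into one. This removes one face, and does not
affect the leaves or the other faces of degree 1. After $n$ such steps we
reach a core.

Now put the lollipops back. A face in front of a lollipop ends with degree
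at least 5, so it is regular. A face in front of two would have degree at
least 9, whereas $m=7$ if there are two. So each of the $n$ regular faces is
in front of exactly one lollipop. In particular, no lollipop is attached to
another one. \qed

It remains to read off the dessins.

\medskip\noindent{\bf No lollipop.} The cores with $d\ge3$ give rows 5--8.

\medskip\noindent{\bf One lollipop.} Let $a$ be the degree, in the core, of
the face in front of it. Each of the first four cores has one bridge, and
the theta has none. Attaching to the bridge gives $m=a+5=7,7,8,9$
respectively. The result is a tripod whose ends are loops or leaves. Two of
the ends are alike, so their cyclic order does not matter. These are rows
10--13. On any other edge $m=a+4$, so $a\ge3$. The lollipop is then outside
a loop of the third or the fourth core, which gives rows 14 and 15. (A
half-turn exchanges the two loops of the dumbbell.)

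\medskip\noindent{\bf Two or more lollipops.} Now $m=7$, so a face of degree
$a$ in the core becomes regular only if it lies behind exactly $3-a$
lollipops. The segment has too few faces. For a loop with a tail, $n=2$ and
both faces become regular, but the inside of the loop lies behind at most
one lollipop. In the dumbbell, the face of degree 4 can become neither
regular nor exceptional.

So the core is the theta, and every regular face lies behind exactly one
lollipop. Passing from the face in front of a lollipop to the face behind it
therefore permutes the regular faces without fixed points. Two faces of the
theta share just one edge, so this permutation tells us on which edge each
lollipop stands.
\begin{itemize}
\item For $n=2$, the lollipops stand on opposite sides of one edge. Walking
along this edge from either end, we meet the first lollipop on the same
hand, left or right. This gives two distinct dessins, mirror images of each
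other (row 16).
\item For $n=3$, the permutation is a 3-cycle. A half-turn of the theta
exchanges the two 3-cycles, so there is one dessin (row 17).
\end{itemize}

Thus every covering belongs to a row of Table~\ref{list}, and no row has
more coverings than Theorem~\ref{main} states.

\section{Explicit Belyi functions}\label{belyi}

Each line below is an identity $U-V=W$ of polynomials. It defines the
function $\psi=U/W$ named on its left, and $\psi-1=V/W$.
\begin{equation}\label{ids}
\begin{aligned}
\psi_3:\quad & 4t^3-(t-3)(2t+3)^2=27(t+1),\\
\psi_4:\quad & t(t+4)^3-(t^2+6t+6)^2=-4(2t+9),\\
\psi_6:\quad & t^4(t^2+2t+5)-(t^3+t^2+2t-2)^2=4(2t-1),\\
\psi_8:\quad & (t^2+13t+49)(t^2+5t+1)^3\\
 &\qquad-(t^4+14t^3+63t^2+70t-7)^2=1728\,t,\\
\psi_9:\quad & 4(t^3+4t^2+10t+6)^3-t(2t^4+12t^3+42t^2+70t+63)^2\\
 &\qquad=27(4t^2+13t+32),\\
\psi_{10}:\quad & 4t(t^3+6t^2+15t+12)^3\\
 &\qquad-(2t^5+18t^4+72t^3+144t^2+135t+27)^2\\
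 &\qquad=-27(3t^2+14t+27),\\
\psi^*_{10}:\quad & 4t(t^3+12t^2+42t+42)^3\\
 &\qquad-(2t^5+36t^4+234t^3+666t^2+783t+216)^2\\
 &\qquad=-27(3t+8)^2(4t+27).
\end{aligned}
\end{equation}
These coverings are known. The first two are classical, and the other five
are those of \cite{vidunas}, written in a coordinate that puts the regular
pole at infinity and makes the coefficients integers. The identity for
$\psi_8$ is Klein's \cite{klein}. The one for $\psi_9$ occurs, with $t^2$ in
place of $t$, in \cite{birch}; see also \cite{elkies}. We need only that the
identities are true, and this is seen by multiplying out. In the four longer
cases both $U$ and $V+W$ have the following coefficients, in descending
order:
\[
\begin{array}{ll}
\psi_8: & (1,\,28,\,322,\,1904,\,5915,\,8624,\,4018,\,748,\,49),\\
\psi_9: & 4\cdot(1,\,12,\,78,\,322,\,924,\,1848,\,2548,\,2232,\,1080,\,216),\\
\psi_{10}: & 4\cdot(1,\,18,\,153,\,792,\,2727,\,6426,\,10287,\,10692,\,6480,\,1728,\,0),\\
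\psi^*_{10}: & 4\cdot(1,\,36,\,558,\,4878,\,26460,\,92232,\,206388,\,285768,\,222264,\,74088,\,0).
\end{array}
\]

In each line $U$ and $W$ are coprime. Indeed, the roots of $U$ are algebraic
integers, and the only such roots of $W$ are $-1$ for $\psi_3$ and $0$ for
$\psi_8$, where $U\neq0$. So $\psi$ has degree $d=\deg U$. The displayed
factors and $t=\infty$ provide at most $d+2$ points above $\Delta$, and by
Hurwitz' formula none of these points coincide. The branching orders are
therefore as displayed. This realizes rows 5, 6, 9--12 and 14.

The other rows come from two rules, which hold because branching orders
multiply under composition.
\begin{itemize}
\item If the exceptional points have differences $(1/2,p,q)$, a quadratic
substitution branched over the first and the third point gives $(p,p,2q)$.
\item If they have differences $(1/3,1/3,p)$, a cubic substitution totally
branched over the first two points gives $(p,p,p)$.
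\end{itemize}
The first rule leads from the identity map to rows 1 and 2, from row 2 to
row 4, from row 5 to rows 7 and 8, from row 7 to row 15, and from row 11 to
row 16. The second leads from the identity map to row 3, from row 6 to row
13, and from row 10 to row 17. The substitutions are written out in
Table~\ref{list}. Complex conjugation reflects a dessin, so the two values
of $\alpha$ realize both dessins of row 16.

We remark that the seven functions $\psi$ are indecomposable. All but
$\psi_{10}$ have a pole of prime order greater than $d/2$, which a
composition cannot have. Suppose that $\psi_{10}=f\circ g$. If $\deg f=2$,
the pole of order 8 forces $f$ to have a double pole, and then all poles of
$\psi_{10}$ have even order. If $\deg g=2$, the covering involution of $g$
fixes the only simple zero of $\psi_{10}$, and then $g$ branches there. Both
conclusions are false.

\section{The induced identities}\label{identities}

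One formula covers all rows. Take a covering from Table~\ref{list} and move
its exceptional points, in any order, to $x=0,1,\infty$. Permute $\Delta$ so
that $x=0$ lies above $z=0$, and call the resulting function $\varphi$. Let
$e_0,e_1,e_\infty$ be the corresponding arrangement of $1/k,1/\ell,1/m$, and
let $e'_0,e'_1,e'_\infty$ be the differences at $x=0,1,\infty$.

\begin{lemma}\label{sufficient}
Let $Q$ be the denominator of $\varphi$ in lowest terms, scaled so that
$Q(0)=1$, and let $A=(1-1/k-1/\ell-1/m)/2$. With $\theta=Q^{-A}$, the
pull-back of $E(e_0,e_1,e_\infty)$ is $E(e'_0,e'_1,e'_\infty)$, and near
$x=0$
\begin{equation}\label{formula}
F(e'_0,e'_1,e'_\infty\,|\,x)=Q(x)^{-A}\;F(e_0,e_1,e_\infty\,|\,\varphi(x)).
\end{equation}
\end{lemma}
\proof At a finite pole of order $a$, the factor $Q^{-A}$ cancels the
exponent $aA$. So the smaller exponent of the pull-back is $0$ at every
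finite point. No logarithms occur, since $e_0,e_1,e_\infty$ are not
integers. At a regular point there are thus holomorphic solutions of orders
$0$ and $1$, and the point is non-singular.

By the Riemann--Papperitz theorem \cite[Theorem 2.3.1]{aar}, a second order
Fuchsian equation with no singularities outside $\{0,1,\infty\}$ is
determined by its six exponents, and these add up to $1$. Hence the
pull-back is $E(e'_0,e'_1,e'_\infty)$. The difference at an exceptional
point is at most its weight, so $0<e'_0<1$ by (\ref{weights}). There is
therefore only one solution that is holomorphic at $x=0$ with value $1$.
Both sides of (\ref{formula}) are this solution. \qed

This completes the proof of Theorem~\ref{main}. Comparing the solutions with
exponent $e'_0$ gives a companion identity:
$x^{e'_0}F(-e'_0,e'_1,e'_\infty\,|\,x)$ is a constant multiple of
$Q^{-A}\varphi^{e_0}F(-e_0,e_1,e_\infty\,|\,\varphi)$.

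For the five indecomposable non-classical coverings, the normalizations
used in \cite[Section 4]{vidunas} are
\begin{align*}
\varphi_1(x)&=\psi_8\Big(\frac{49}{(6\omega+3)x-8-3\omega}\Big),
 && \omega^2+\omega+1=0,\\
1/\varphi_2(x)&=\psi_9\Big(\frac{32\,(2\xi+1)}{49x-31-13\xi}\Big),
 && \xi^2+\xi+2=0,\\
1/\varphi_3(x)&=\psi^*_{10}\Big(\frac{216}{49x-81}\Big),\\
1/\varphi_4(x)&=\psi_{10}\Big(\frac{-27}{8\beta x+7-4\beta}\Big),
 && \beta^2+2=0,\\
\varphi_5(x)&=\psi_6\Big(\frac{4x-2-11i}{8x-4+3i}\Big).
\end{align*}
Each substitution sends $x=0,1,\infty$ to the three exceptional points
visible in (\ref{ids}). The eleven non-classical identities written out in
\cite{vidunas} are the cases of (\ref{formula}) with the arguments
$\varphi_j(x)$ for $j=1,\ldots,5$, $1/\varphi_j(1/x)$ for $j=1,3,4,5$,
$1-\varphi_2(1/x)$ and $\varphi_3(1-x)$. For instance, $\varphi_3$ has
$(e_0,e_1,e_\infty)=(1/7,1/2,1/3)$ and
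$(e'_0,e'_1,e'_\infty)=(2/7,1/7,1/3)$, so (\ref{formula}) becomes
\[
\hpg{5/42,\,19/42}{5/7}{x}=
\Big(1-\tfrac{19}{9}x-\tfrac{343}{243}x^2+\tfrac{16807}{6561}x^3\Big)^{-1/28}
\hpg{1/84,\,29/84}{6/7}{\varphi_3(x)}.
\]

\begin{thebibliography}{99}

\bibitem{aar} G.~E. Andrews, R.~Askey and R.~Roy, {\em Special Functions},
Cambridge University Press, 1999.

\bibitem{birch} B.~J. Birch, S.~Chowla, M.~Hall and A.~Schinzel, On the
difference $x^3-y^2$, {\em Norske Vid. Selsk. Forh.} 38 (1965), 65--69.

\bibitem{elkies} N.~D. Elkies, Shimura curve computations, in {\em
Algorithmic Number Theory (ANTS-III)}, Lecture Notes in Computer Science
1423, Springer, 1998, 1--47.

\bibitem{girondo} E.~Girondo and C.~Mu\~noz, Inclusions of Fuchsian triangle
groups: a geometric perspective, arXiv:2612.29553.

\bibitem{goursat} E.~Goursat, Sur l'\'equation diff\'erentielle lin\'eaire
qui admet pour int\'egrale la s\'erie hyperg\'eom\'etrique, {\em Ann. Sci.
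\'Ecole Norm. Sup.} (2) 10 (1881), 3--142.

\bibitem{hoeij} M.~van Hoeij and R.~Vid\=unas, Belyi functions for
hyperbolic hypergeometric-to-Heun transformations, arXiv:1212.3803.

\bibitem{kitaev} A.~V. Kitaev, Dessins d'enfants, their deformations and
algebraic the sixth Painlev\'e and Gauss hypergeometric functions,
arXiv:nlin/0309078.

\bibitem{klein} F.~Klein, \"Uber die Transformation der elliptischen
Functionen und die Aufl\"osung der Gleichungen f\"unften Grades, {\em Math.
Ann.} 14 (1879), 111--172.

\bibitem{lando} S.~K. Lando and A.~K. Zvonkin, {\em Graphs on Surfaces and
Their Applications}, Springer, 2004.

\bibitem{pascali} M.~A. Pascali and C.~Petronio, Surface branched covers and
geometric 2-orbifolds, arXiv:0709.2026.

\bibitem{singerman} D.~Singerman, Finitely maximal Fuchsian groups, {\em J.
London Math. Soc.} (2) 6 (1972), 29--38.

\bibitem{vidunas} R.~Vid\=unas, Transformations of some Gauss hypergeometric
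functions, {\em J. Comput. Appl. Math.} 178 (2005), 473--487;
arXiv:math/0310436.

\bibitem{filipuk} R.~Vid\=unas and G.~Filipuk, A classification of coverings
yielding Heun-to-hypergeometric reductions, {\em Osaka J. Math.} 51 (2014),
867--903.

\end{thebibliography}

\end{document}
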